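# Orthogonality and norms of Askey–Wilson, Wilson and continuous Hahn polynomials for the deformed root system BC(n|m)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend van Diejen's orthogonality relations and norm formulas from the root system $BC_n$ to the deformed root systems $BC(n|m)$, for all $n$ and $m$. The orthogonality measure is explicit. It lives on a torus together with finitely many lower-dimensional tori. Its total mass is a product, which generalizes Gustafson's integral. In the Askey–Wilson case the measure is positive on an open set of real parameters, and the polynomials form an orthogonal basis of its $L^2$ space.

## 1. Known results and what is new

Van Diejen [vD] obtained difference equations, recurrence relations and norm formulas for the multivariable Askey–Wilson (Koornwinder), Wilson, continuous Hahn and Jacobi polynomials. For the first three families, the recurrences and norms required a self-duality condition. Sahi [S] removed that condition. Stokman [St] treated parameters for which the measure is partly discrete, and Groenevelt [Gr] developed the nonsymmetric Wilson theory. Rains [R] lifted the Koornwinder polynomials to symmetric functions in which $t^n$ is replaced by a free parameter $T$. These are orthogonal for an algebraically defined "virtual integral".

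The deformed system $BC(n|m)$ has two sets of variables and reduces to $BC_n$ for $m=0$. Sergeev and Veselov [SV2] introduced its Jacobi polynomials. Feigin and Silantyev [FS] constructed the deformed Koornwinder operator and its commuting operators, and Atai [At] found kernel functions.

The closest orthogonality theorem that I know is in type $A$, due to Atai, Hallnäs and Langmann [AHL]. It uses a complex weight on tori of different radii. Its form is degenerate: a super Macdonald polynomial has norm zero unless its partition contains the rectangle $(m^n)$. I know of no orthogonality measure for the deformed Koornwinder, Wilson or continuous Hahn polynomials.

The new results are the following.

1. An explicit orthogonality measure for $BC(n|m)$, for which every nonzero polynomial of the family has a nonzero, explicit norm (Theorem 1(a)).
2. A product formula for its mass (Theorem 1(b)). This is an Askey–Wilson analogue of the Dotsenko–Fateev integral [DF], whose relation to $BC(n|m)$ is discussed in [FHV].
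3. Positivity and completeness when $t_0t_1t_2t_3<0$ (Theorem 1(c)).
4. The corresponding orthogonality relations and norms for the Wilson and continuous Hahn families (Theorem 2).

The case $m=0$ gives the formulas of [vD, Theorems 7.3–7.5] without the self-duality condition. Section 8 adds the recurrences and higher difference equations, which follow formally from known results.

For $m\ge1$ we need the inequalities (2) below. We do not claim positivity in the Wilson and continuous Hahn cases, and we do not treat the Jacobi limit.

The use of geometric progressions ("strings") to reach the deformed system follows [FS]. Interpolation in $T$ follows [R]. Building a measure from iterated residues is in the spirit of [HO, St].

## 2. The main theorem

Fix $0<q,t<1$. Write $(u;q)=\prod_{k\ge0}(1-uq^k)$ and $(u;q)_l=(u;q)/(uq^l;q)$. A sign $\pm$ inside a factor means the product over both signs. Thus $F(u^\pm)=F(u)F(1/u)$, and $F(u^\pm v^\pm)$ has four factors. The index $r$ in a product runs over $0,1,2,3$ unless stated otherwise. Put
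$$A=t_0t_1t_2t_3,\qquad s_r=\sqrt{qt}/t_r,\qquad \kappa=\sqrt{t/q}.$$

### The polynomials

A *string* is a pair $(\tau,z)$, with *length* $\tau$ and *centre* $z$. Its *ends* are $\sqrt{\tau/t}\,z$ and $\sqrt{\tau/t}/z$. A *configuration* $X$ is a finite list of strings, and $T(X)$ is the product of their lengths. We evaluate the ring $\Lambda$ of symmetric functions at $X$ by
$$p_k(X)=\sum_{(\tau,z)\in X}\frac{\tau^{k/2}-\tau^{-k/2}}{t^{k/2}-t^{-k/2}}\,(z^k+z^{-k}).$$
A *particle* is a string of length $t$. An *$a$-string* is a string of length $t^a/q$. The power sums do not change under the splitting
$$(\tau,z)\ \longrightarrow\ (\tau/t,\ t^{-1/2}z),\ \ (t,\ \sqrt{\tau/t}\,z).\tag{1}$$
In particular, a string of length $t^l$ is equivalent to $l$ particles in geometric progression.

Let $\tilde K_\lambda\in\Lambda$ be Rains's lifted Koornwinder polynomial, recalled in Section 3. Take $T=t^nq^{-m}$ and define the *super Koornwinder polynomial*
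$$SK_\lambda(x,y)=\tilde K_\lambda(X),$$
where $X$ consists of particles $x_1,\dots,x_n$ and $0$-strings $y_1,\dots,y_m$. For $m=0$ this is the monic Koornwinder polynomial. Call $\lambda$ a *hook partition* if $\lambda_{n+1}\le m$.

By (1), an $a$-string with centre $z$ amounts to setting one $y$-variable equal to $y=t^{-a/2}z$, and $a$ of the $x$-variables equal to $\kappa y,t\kappa y,\dots,t^{a-1}\kappa y$.

### The measure

We assume
$$q<t^n,\qquad \sqrt{q\,t^{1-n}}<|t_r|<1.\tag{2}$$
The lower bound says that $|s_r|<t^{n/2}$. If $m=0$ we only require $|t_r|<1$. If $n=0$ we only require $|s_r|<1$.

Put $\beta_a=q^{-1/2}t^{(a+1)/2}$ and define
$$\omega(x)=\frac{(x^2;q)}{\prod_r(t_rx;q)},\qquad d(u)=\frac{(u;q)}{(tu;q)},\qquad g_a(u)=\frac{(tu/\beta_a;q)}{(\beta_au;q)},$$
$$\omega_a(z)=\frac{(z^2;t)}{\prod_r(t^{-a/2}s_rz;t)}\prod_{i=1}^a\frac{(qt^{1-i}z^2;q)}{\prod_r(q^{1/2}t^{i-(a+1)/2}t_rz;q)},$$
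$$c_a=\prod_{i=1}^a\frac{q^2t^{1-2i}}{A}\,\frac{(t;q)(qt^{1-i};q)}{(q;q)(t^i/q;q)}.$$
With $\sigma=(a+a')/2$ and $\delta=(a'-a)/2$, define
$$h_{a,a'}(u)=(1-t^\delta u)\frac{(t^{1+\sigma}u;t)}{(qt^{-\sigma}u;t)}\prod_{i=1}^a\frac{(qt^{i-\sigma}u;q)}{(qt^{i+\delta}u;q)},\qquad H_{a,a'}(u)=\frac{q^{a+a'}}{t^{(a+1)a'}}\,h_{a,a'}(u^\pm).$$
After cancellation the product over $i$ is symmetric in $a,a'$. Also $(1-t^\delta u^\pm)=t^{2\delta}(1-t^{-\delta}u^\pm)$. Hence $H_{a,a'}=H_{a',a}$.

Let $\mathbf a\in\mathbb Z_{\ge0}^m$ with $k=n-|\mathbf a|\ge0$. Consider the configurations $X$ consisting of particles $x_1,\dots,x_k$ and $a_j$-strings with centres $z_j$, for $1\le j\le m$. Give them the weight
$$W_{\mathbf a}=\prod_i\omega(x_i^\pm)\prod_{i<i'}d(x_i^\pm x_{i'}^\pm)\prod_{i,j}g_{a_j}(x_i^\pm z_j^\pm)\prod_jc_{a_j}\omega_{a_j}(z_j^\pm)\prod_{j<j'}H_{a_j,a_{j'}}(z_jz_{j'}^\pm).$$
Using normalized Haar measure on the unit torus, set
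$$\mathcal J(f)=\sum_{|\mathbf a|\le n}\frac1{2^{k+m}\,k!\,m!}\int_{\mathbb T^{k+m}}f(X)\,W_{\mathbf a}.\tag{3}$$

The top weight $W_{\mathbf 0}$ is the product of the Koornwinder weights in $x$ and $y=z$, with parameters $(q,t;t_r)$ and $(t,q;s_r)$, divided by
$$R(x,y)=\prod_{i=1}^n\prod_{j=1}^m(1-\kappa x_i^\pm y_j^\pm).$$
For example, when $n=m=1$,
$$\mathcal J(f)=\frac14\int_{\mathbb T^2}f(x,y)\frac{\omega(x^\pm)\,\omega_0(y^\pm)}{R(x,y)}+\frac{c_1}2\int_{\mathbb T}f(q^{-1/2}z,t^{-1/2}z)\,\omega_1(z^\pm).$$

### The constants

With products over the boxes $(i,j)\in\lambda$, let
$$C^0_\lambda(u)=\prod(1-q^{j-1}t^{1-i}u),\qquad C^-_\lambda(u)=\prod(1-q^{\lambda_i-j}t^{\lambda'_j-i}u),$$
$$C^+_\lambda(u)=\prod(1-q^{\lambda_i+j-1}t^{2-\lambda'_j-i}u).$$
Write $2\lambda^2=(2\lambda_1,2\lambda_1,2\lambda_2,2\lambda_2,\dots)$ and put
$$\mathcal N_\lambda=\frac{C^-_\lambda(q)\,C^+_\lambda(AT^2/t^3)\,C^0_\lambda(T)\,C^0_\lambda(AT/t^2)\prod_{r<s}C^0_\lambda(Tt_rt_s/t)}{C^-_\lambda(t)\,C^+_\lambda\big(AT^2/(qt^2)\big)\,C^0_{2\lambda^2}(AT^2/t^2)},$$
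$$E_\lambda=(q^{-1}-1)\sum_{(i,j)\in\lambda}\big(t^{i-1}q^{1-j}-AT^2t^{-1-i}q^{j-1}\big),$$
$$G_n(q,t;t_r)=\prod_{j=1}^n\frac{(t;q)\,(t^{n+j-2}t_0t_1t_2t_3;q)}{(q;q)\,(t^j;q)\prod_{r<s}(t^{j-1}t_rt_s;q)}.$$
Finally let
$$\Pi(c)=\prod_{i=1}^n\prod_{j=1}^m\Big(1-\frac{q^jt^{1-i}}c\Big),\qquad \rho=\frac{\kappa^{4nm}\,\Pi(t)\prod_{r<s}\Pi(t_rt_s)}{\Pi(At^{n-1})\,\Pi(Aq^{-m}/t)\,\Pi(At^{n-1}q^{-m})}.$$

Call $A$ *non-resonant* if $A\notin q^{\mathbb Z}t^{\mathbb Z}$ and $E_\lambda\ne E_\mu$ whenever $\mu\subsetneq\lambda$. This excludes only countably many values of $A$, all of them positive.

**Theorem 1.** Let $n,m\ge0$ and $T=t^nq^{-m}$. Assume (2), and let $A$ be non-resonant.

**(a)** For all partitions $\lambda,\mu$,
$$\mathcal J(SK_\lambda SK_\mu)=\delta_{\lambda\mu}\,\mathcal N_\lambda\,\mathcal J(1).$$
If $\lambda$ is a hook partition, then $\mathcal N_\lambda\neq0$. Otherwise $SK_\lambda=0$.

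**(b)** The total mass is
$$\mathcal J(1)=G_n(q,t;t_r)\,G_m(t,q;s_r)/\rho\ \neq0.$$

**(c)** Suppose that the non-real $t_r$ occur in conjugate pairs and that $A<0$. Then (3) is a positive measure on configurations, taken up to order and inversion of centres. The $SK_\lambda$ with $\lambda$ a hook partition form an orthogonal basis of its $L^2$ space. The deformed Koornwinder operator (4) is nonnegative and essentially self-adjoint on their span, with eigenvalues $E_\lambda$.

The bounds in (2) have an algebraic meaning. For $n,m\ge1$, the norm $\mathcal N_{(m)}$ vanishes when $q=t^n$ and when $t_rt_s=qt^{1-n}$.

## 3. Published inputs and the operator

Theorem 1 uses the following results.

**(F1)** [K], [vD], [S], [R, §5]. The Koornwinder polynomials in $N$ variables are orthogonal for the weight $\prod_i\omega(x_i^\pm)\prod_{i<i'}d(x_i^\pm x_{i'}^\pm)$. With $T=t^N$, their squared norms relative to that of $1$ are $\mathcal N_\lambda$. They are eigenfunctions of Koornwinder's operator with eigenvalues $E_\lambda$.

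**(F2)** [G]. For $|t_r|<1$, the integral of this weight over $\mathbb T^N$ is $2^NN!\,G_N(q,t;t_r)$.

**(F3)** [R, §§6–7]. There are symmetric functions
$$\tilde K_\lambda=P_\lambda+\sum_{\mu\subsetneq\lambda}u_{\lambda\mu}P_\mu,$$
where the $P_\mu$ are Macdonald's functions and the $u_{\lambda\mu}$ are rational in $q,t,T,t_r$. For $T=t^N$ with $N\ge\ell(\lambda)$, the value of $\tilde K_\lambda$ at $N$ particles is the Koornwinder polynomial.

**(F4)** [SV1, Theorem 5.8], in the conventions of [AHL, §2.2]. Let $q,t$ be multiplicatively independent. Consider the polynomials that are symmetric in $x$ and in $y$, and take equal values at
$$(x_1,y_1)=(q^{1/2}z,t^{1/2}z)\quad\text{and}\quad(x_1,y_1)=(q^{-1/2}z,t^{-1/2}z).\tag{$*$}$$
They form an algebra generated by the sums $\sum_i x_i^k-\frac{q^{k/2}-q^{-k/2}}{t^{k/2}-t^{-k/2}}\sum_j y_j^k$, $k\ge1$.

For a configuration $X$ put
$$Y_X(u)=\prod_{(\tau,z)\in X}\frac{1-\sqrt{t\tau}\,uz^\pm}{1-\sqrt{t/\tau}\,uz^\pm}.$$
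Near $u=0$ this equals $\exp\sum_k(1-t^k)p_k(X)u^k/k$, so it depends only on the power sums. Its poles are the ends of the strings.

Define $f(X^u)$ by $p_k(X^u)=p_k(X)+(q^k-1)u^k+(q^{-k}-1)u^{-k}$. For the end $b=x$ of a particle, $X^b$ is obtained by $x\mapsto qx$. For the end $b=y/\sqrt{qt}$ of a $0$-string, it is obtained by $y\mapsto y/t$.

For the end $b=\sqrt{\tau/t}\,z$ of $(\tau,z)$, let $X'$ consist of the other strings and put
$$V_b=\frac{1-\tau}{1-t}\,\frac{\prod_r(1-t_rb)}{(1-z^2)(1-qb^2)}\,Y_{X'}(b).$$
For the other end replace $z$ by $1/z$.

**Lemma 1.** There is an operator $D$ on $\Lambda$, with matrix entries polynomial in $T$ and the $t_r$, such that
$$(Df)(X)=\sum_{\text{ends }b}V_b\,\big(f(X^b)-f(X)\big)\tag{4}$$
whenever $T(X)=T$ and the centres are generic. Moreover $D\tilde K_\lambda=E_\lambda\tilde K_\lambda$.

*Proof.* Direct substitution shows that $-V_b$ is the residue at $u=b$ of
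$$\frac{\prod_r(1-t_ru)}{(1-t)(1-tu^2)(1-qu^2)}\,Y_X(u)\,\frac{du}u.\tag{5}$$
Multiply (5) by $f(X^u)-f(X)$. This is a Laurent polynomial in $u$ that vanishes when $qu^2=1$. So the right side of (4) is the sum of the residues at $0$, $\infty$ and $\pm t^{-1/2}$. We have $Y_X(t^{-1/2})=Y_X(-t^{-1/2})=T$, and near infinity
$$Y_X(u)=T^2\exp\sum_k(1-t^{-k})p_k(X)u^{-k}/k.$$
These four residues are therefore polynomials in $T$, the $t_r$ and the power sums. They define $D$.

On $N$ particles, (4) is Koornwinder's operator. So $(D-E_\lambda)\tilde K_\lambda$ vanishes on $N$ particles when $T=t^N$. Its degree is bounded independently of $N$, and $p_1,\dots,p_N$ are algebraically independent on $N$ particles. Hence it is zero in $\Lambda$ at $T=t^N$ for all large $N$, and so for all $T$. ∎

By the triangularity in (F3),
$$\tilde K_\lambda=\prod_{\mu\subsetneq\lambda}\frac{D-E_\mu}{E_\lambda-E_\mu}\,P_\lambda.\tag{6}$$
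Thus $SK_\lambda$ is well defined for non-resonant $A$.

Let $I_T(f)$ be the coefficient of $1$ when $f$ is expanded in the $\tilde K_\lambda$. This is Rains's virtual integral. We have
$$I_T(f)=\prod_{0<|\mu|\le\deg f}(1-D/E_\mu)\,f.\tag{7}$$
Consequently any linear functional $\mathcal L$ with $\mathcal L\circ D=0$ satisfies $\mathcal L(f)=\mathcal L(1)I_T(f)$, provided the $E_\mu$ in (7) are nonzero. Also
$$I_T(\tilde K_\lambda\tilde K_\mu)=\delta_{\lambda\mu}\mathcal N_\lambda,\tag{8}$$
because both sides are rational in $T$ and agree at $T=t^N$ for large $N$.

## 4. The measure annihilates the image of D

The first step is to show that the weights are residues of one another. Let $\mathbf e_j$ be the $j$-th unit vector.

**Lemma 2.** Let $k\ge1$ and $a=a_j$. Put $\gamma=\sqrt{t^a/q}$ and $b=\gamma z$. Then
$$\lim_{x_k\to b}\,(1-b/x_k)\,W_{\mathbf a}\big|_{z_j=t^{-1/2}z}=W_{\mathbf a+\mathbf e_j}\big|_{z_j=z}.$$

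*Proof.* Each identity below follows from $(u;p)=(1-u)(pu;p)$ with $p=q$ or $p=t$.

The factors involving another particle agree, because
$$g_a(t^{-1/2}u)\,d(\gamma u)=g_a(t^{1/2}u)\,d(u/\gamma)=g_{a+1}(u).$$

For the factors involving another string, let $\sigma,\delta$ belong to the pair $(a+1,a')$. Then
$$h_{a,a'}(t^{-1/2}u)\,g_{a'}(\gamma u)=h_{a+1,a'}(u)\,\frac{1-t^{-\delta}u}{1-t^\sigma u/q},$$
$$h_{a,a'}(t^{1/2}/u)\,g_{a'}\big(1/(\gamma u)\big)=h_{a+1,a'}(1/u)\,\frac{1-qt^{-\sigma}/u}{1-t^\delta/u}.$$
The two fractions multiply to $qt^{-a'}$. This is the ratio of the prefactors of $H_{a+1,a'}$ and $H_{a,a'}$.

For the factors involving only $z$, we have
$$\omega_a(t^{-1/2}z)\,\omega(b)\,g_a(t^{-1/2}zb)=\omega_{a+1}(z)\,\frac{(1-z^2)(1-z^2/t)}{\prod_r(1-t_rb)},$$
$$\omega_a(t^{1/2}/z)\,\omega(1/b)\,g_a\big(t^{1/2}/(zb)\big)=\omega_{a+1}(1/z)\,\frac{\prod_r\big(1-1/(t_rb)\big)}{(1-z^{-2})(1-tz^{-2})}.$$
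These two fractions multiply to $z^4/(tAb^4)=q^2t^{-2a-1}/A$.

The remaining factor contains the pole, and gives
$$\lim_{u\to\beta_a}(1-\beta_a/u)\,g_a(u^\pm)=\frac{(t;q)(qt^{-a};q)}{(t^{a+1}/q;q)(q;q)}.$$
The last two constants multiply to $c_{a+1}/c_a$. ∎

**Proposition 3.** Under (2), $\mathcal J(Df)=0$ for all $f\in\Lambda$.

*Proof.* Write $W_{\mathbf a}\,Df=\sum_b\Phi_b$, where $\Phi_b=W_{\mathbf a}V_b\,(f(X^b)-f(X))$. The two ends of a string contribute equal integrals, by inversion of its centre. Let $B_{\mathbf a,j}$ be the integral over $\mathbb T^{k+m}$ of $\Phi_b$ for the end $b=\sqrt{t^{a_j-1}/q}\,z_j$.

If a particle is present, then $a_j+1\le n$ for all $j$. So (2) gives
$$1<\beta_{a_j}<q^{-1/2}.\tag{9}$$

*Step 1: in $B_{\mathbf a,j}$, the circle $|z_j|=1$ may be moved to $|z_j|=t^{1/2}$.*

Put $a=a_j$ and $z=z_j$. Up to constants, the factors of $W_{\mathbf a}V_b$ that involve $z$ are of three kinds. We check that none has a pole in $t^{1/2}\le|z|\le1$.

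(i) The factor
$$\omega_a(z^\pm)\,\frac{\prod_r(1-t^{a/2}z/s_r)}{(1-z^2)(1-t^{a-1}z^2)}.$$
The denominator cancels against zeros of $(z^{\pm2};t)$. The numerator cancels the poles $z=t^{-a/2}s_r$. The other poles have $|z|>1$ or $|z|<t^{1/2}$. This holds because $|s_r|<t^{a/2}$ and, when $a\ge1$, $q^{1/2}t^{(1-a)/2}|t_r|<t^{1/2}$.

(ii) For $u=zx_i$ or $u=z/x_i$, the factor
$$g_a(u^\pm)\,\frac{1-\beta_au}{1-\beta_au/t}.$$
The denominator cancels against a zero of $g_a(1/u)$. The numerator cancels the pole $u=1/\beta_a$. The other poles satisfy $u=\beta_a>1$, or $|u|\le q\beta_a<t^{1/2}$, or $|u|\ge1/(q\beta_a)>1$.

(iii) For $u=zz_{j'}$ or $u=z/z_{j'}$, with $a'=a_{j'}$, the factor
$$h_{a,a'}(u^\pm)\,\frac{1-t^\sigma u/q}{1-t^{-\delta}u}.$$
The denominator cancels against the factor $1-t^\delta/u$. The numerator cancels the pole $u=qt^{-\sigma}$. Since $q<t^n\le t^\sigma$, the other poles satisfy $|u|\ge t^\sigma/q>1$ or $|u|\le qt^{1-\sigma}<t$.

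*Step 2: $B_{\mathbf a,j}=0$ if $a_j=0$.*

For $a=0$ the three kinds of factor are constant multiples of
$$\omega_0(z)\,\omega_0(t/z),\qquad g_0(1/u)\,g_0(u/t),\qquad h_{0,a'}(u)\,h_{0,a'}(t/u).$$
Hence $W_{\mathbf a}V_b$ is invariant under $z\mapsto t/z$. This involution preserves the circle $|z|=t^{1/2}$ and changes the sign of $f(X^b)-f(X)$. So the integral over that circle vanishes, and Step 1 applies.

*Step 3: a particle end contributes $-2\sum_jB_{\mathbf a+\mathbf e_j,j}$.*

Let $x=x_k$ and
$$F(x)=\omega(x)\prod_{i<k}d(xx_i^\pm)\prod_jg_{a_j}(xz_j^\pm).$$
The part of $W_{\mathbf a}$ that depends on $x$ is $F(x)F(1/x)$, and $V_x=F(qx)/F(x)$. So the part of $W_{\mathbf a}V_x$ that depends on $x$ is $F(qx)F(1/x)$. It follows that $\Phi_x$ changes sign under $x\mapsto1/(qx)$. Its integral over $|x|=q^{-1/2}$ is therefore zero.

By (9), the only poles in $1\le|x|\le q^{-1/2}$ are $x=\beta_{a_j}z_j$ and $x=\beta_{a_j}/z_j$. They are simple for almost all values of the other variables. The integral over $|x|=1$ is minus the sum of the residues of $\Phi_x\,dx/x$ at these poles.

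At $x=\beta_{a_j}z_j$, rule (1) merges the particle and the string into an $(a_j+1)$-string with centre $t^{1/2}z_j$ and end $x$. Merging does not change $f(X)$ or $f(X^x)$. It does not change $V_x$ either, since $-V_x$ is a residue of (5). By Lemma 2, the residue of $\Phi_x\,dx/x$ is thus the integrand of $B_{\mathbf a+\mathbf e_j,j}$, with the $j$-th centre on the circle of radius $t^{1/2}$. By Step 1 it integrates to $B_{\mathbf a+\mathbf e_j,j}$. The pole $\beta_{a_j}/z_j$ gives the same, by inversion of $z_j$.

*Step 4: cancellation.*

Put $w_k=1/(2^{k+m}k!\,m!)$. There are $2k$ particle ends, and $2k\,w_k=w_{k-1}$. Therefore
$$\mathcal J(Df)=2\sum_{\mathbf a,j}w_k\,B_{\mathbf a,j}-2\sum_{|\mathbf a|<n,\ j}w_{k-1}\,B_{\mathbf a+\mathbf e_j,j}.$$
The second sum cancels the terms of the first with $a_j\ge1$. The other terms vanish by Step 2. ∎

By (7) and (8), we obtain $\mathcal J=\mathcal J(1)\,I_T$ and the orthogonality relation in Theorem 1(a).

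## 5. The total mass

If $nm=0$, Theorem 1(b) is (F2). So let $n,m\ge1$. Both sides of the formula are continuous on the domain (2). We may therefore assume that $q,t$ are multiplicatively independent and that the $t_r$ are generic.

*Step 1: $R$ comes from $\Lambda$.*

Consider the Laurent polynomials that satisfy $(*)$ and are invariant under permutations and inversions of the $x_i$ and of the $y_j$. They include every $p_k(X)$. The top homogeneous component of such a Laurent polynomial is a polynomial covered by (F4). The generators in (F4) are the top components of the $p_k(X)$. By induction on the degree, all these Laurent polynomials come from $\Lambda$.

The polynomial $R$ is one of them, because it vanishes at both points in $(*)$. Fix a preimage in $\Lambda$ that is independent of the $t_r$, and call it $R$ as well.

Since $R$ vanishes on every torus with $\mathbf a\ne\mathbf 0$, the integral $\mathcal J(Rg)$ is taken against a product of two Koornwinder weights. Apply (F2), and Proposition 3 for $(n,0)$ and $(0,m)$. For $g\in\Lambda$, regarded as a function of $x$ and $y$, this gives
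$$\mathcal J(1)\,I_T(Rg)=G_n(q,t;t_r)\,G_m(t,q;s_r)\,(I_{t^n}\otimes I_{q^{-m}})(g).$$
Taking $g=1$, we see that it suffices to prove $I_T(R)=\rho$. We also obtain the following identity of rational functions of the $t_r$:
$$I_T(Rg)=I_T(R)\,(I_{t^n}\otimes I_{q^{-m}})(g).\tag{10}$$

*Step 2: $I_T(R)/\rho$ does not depend on the $t_r$.*

Let $\mathcal E=\sum_{k\ge0}(-t_0)^ke_k$, where the $e_k$ are the elementary symmetric functions. We claim that for all $T$ and all $f\in\Lambda$ independent of $t_0$,
$$I_T(\mathcal Ef)=\chi(T)\,I_T(f)\big|_{t_0\to qt_0},\qquad \chi(T)=\frac{(AT^2/t;t)}{(AT/t;t)}\prod_{r=1}^3\frac{(t_0t_r;t)}{(Tt_0t_r;t)},\tag{11}$$
as formal power series in $t_0$.

At $t_0=0$, each $E_\mu$ with $\mu\neq\emptyset$ is positive and independent of $T$. So by (7), both sides are power series in $t_0$ whose coefficients are polynomials in $T$. On $N$ particles $\mathcal E=\prod_i(1-t_0x_i^\pm)$, and multiplying the weight by this replaces $t_0$ by $qt_0$. Thus (11) follows from (F2) for every $T=t^N$, and hence holds for all $T$.

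Return to $T=t^nq^{-m}$. The value of $\mathcal E$ at $(x,y)$ is the product of its values at $x$ and at $y$. So (10) with $g=\mathcal E$, together with (11), gives
$$\frac{I_T(R)|_{t_0\to qt_0}}{I_T(R)}=\frac{\chi(t^n)\chi(q^{-m})}{\chi(T)}=\frac{(Aq^{-2m}/t;t)_{2n}}{(At^{n-1};t)_n\,(Aq^{-m}/t;t)_n}\prod_{r=1}^3\frac{(t_0t_r;t)_n}{(q^{-m}t_0t_r;t)_n}.$$
The function $\rho$ satisfies the same equation, because
$$\Pi(qc)/\Pi(c)=q^{-nm}\,(c;t)_n/(q^{-m}c;t)_n.$$
A rational function invariant under $t_0\mapsto qt_0$ does not depend on $t_0$. By symmetry, $I_T(R)/\rho$ does not depend on any $t_r$.

*Step 3: the constant is $1$.*

We evaluate the rational function $I_T(R)$ on the hypersurface $t_0t_1=t^{1-n}$. Put
$$s'=(t^{-n}s_0,\ t^{-n}s_1,\ s_2,\ s_3).$$
Since $s_0's_1'=qt^{-n}<1$, we can choose a generic point of the hypersurface with all $|s'_r|<1$.

Let $S$ be the string of length $t^n$ formed by $x_i=t_0t^{i-1}$. Its ends are $1/t_1$ and $1/t_0$, where $V_b$ vanishes. Also
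$$Y_S(u)=\frac{(1-t^nt_0u)(1-t^nt_1u)}{(1-t_0u)(1-t_1u)}.$$
Hence on configurations $(S,y)$, formula (4) is the operator for $(0,m)$ with $s$ replaced by $s'$. By Proposition 3 for $(0,m)$ and by (7), $I_T(f)$ is the normalized integral of $f(S,y)$ against the Koornwinder weight with parameters $(t,q;s'_r)$.

Now
$$R(S,y)=\kappa^{4nm}\prod_j(s_0'y_j^\pm;t)_n\,(s_1'y_j^\pm;t)_n.$$
Multiplying the weight by this product turns $s'$ back into $s$. So (F2) gives
$$I_T(R)=\kappa^{4nm}\frac{G_m(t,q;s_r)}{G_m(t,q;s'_r)}=\kappa^{4nm}\,\frac{\Pi(t_0t_1)\,\Pi(t^nt_0t_1)\prod_{r\le1<s}\Pi(t_rt_s)}{\Pi(Aq^{-m}/t)\,\Pi(At^{n-1}q^{-m})}.$$
On the hypersurface, $t^nt_0t_1=t$ and $At^{n-1}=t_2t_3$. So this expression equals $\rho$.

This proves the formula in Theorem 1(b). Its value is nonzero because $A\notin q^{\mathbb Z}t^{\mathbb Z}$. ∎

## 6. Completion of the proof of Theorem 1

*Nonzero norms.* The factors of $\mathcal N_\lambda$ that contain $A$ are nonzero by non-resonance, and the factors $C_\lambda^-$ are positive. The others have the form $1-u$ with
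$$u=t^{n+1-i}q^{j-1-m}\qquad\text{or}\qquad u=t_rt_s\,t^{n-i}q^{j-1-m}.$$
By (2), $|u|>1$ if $j\le m$, and $|u|<1$ if $j>m$ and $i\le n$. So $\mathcal N_\lambda\ne0$ for hook partitions. Any other partition contains the box $(n+1,m+1)$, and then $\mathcal N_\lambda=0$.

*Positivity.* Assume the hypotheses of (c). On the torus, $W_{\mathbf a}/\prod_jc_{a_j}$ is a positive constant times a product of factors $F(u)F(1/u)=|F(u)|^2$. For $m\ge1$ and $i\le n$ we have
$$(qt^{1-i};q)>0,\qquad (t^i/q;q)=(1-t^i/q)(t^i;q)<0.$$
Since $A<0$, every $c_a$ that occurs is positive. Thus each $W_{\mathbf a}$ is positive almost everywhere. By (6), the $SK_\lambda$ are real on all the tori.

*Vanishing.* Under the same hypotheses, if $\lambda$ is not a hook partition, then $\mathcal J(SK_\lambda^2)=0$. So $SK_\lambda$ vanishes on $\mathbb T^{n+m}$, and hence identically. The real $t_r$ satisfying (2) and $A<0$ are Zariski dense. So $SK_\lambda=0$ for all non-resonant parameters.

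*Completeness.* The power sums determine $Y_X$. A string $(\tau,z)$ gives the function $Y_X(t^{-1/2}u)$ poles at $\sqrt\tau z$ and $\sqrt\tau/z$, and zeros of modulus $1/\sqrt\tau$. In our configurations no two lengths have product $1$, by (2) and (9). So no cancellation occurs, and $Y_X$ determines $X$.

The real functions $p_k$ therefore separate the points of the compact support. By the Stone–Weierstrass theorem, the span of the $SK_\lambda$ is dense in $L^2$. Finally $E_\lambda\ge0$ when $A<0$, so $D$ is diagonal with nonnegative entries in an orthogonal basis. ∎

## 7. The Wilson and continuous Hahn families

Following [vD, §4], put
$$q=e^{-\alpha},\qquad t=q^\nu,\qquad t_r=\zeta_rq^{\nu_r},\qquad x_i=\zeta e^{\mathrm i\alpha\xi_i},\qquad z_j=\zeta e^{\mathrm i\alpha\eta_j},$$
with $y=z$ on the top torus. The two cases use the following data.

| Case | $(\zeta_0,\dots,\zeta_3)$ | $\zeta$ | $\varepsilon$ | $\Omega$ |
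|---|---|---|---|---|
| W | $(1,1,1,1)$ | $1$ | $-\alpha^2$ | $(0,\infty)$ |
| cH | $(-\mathrm i,-\mathrm i,\mathrm i,\mathrm i)$ | $-\mathrm i$ | $2\alpha$ | $\mathbb R$ |

The weights $\Delta(\xi;\nu,\nu_r)$ of [vD] are
$$\Delta^{W}=\prod_i\frac{\prod_r\Gamma(\nu_r\pm\mathrm i\xi_i)}{\Gamma(\pm2\mathrm i\xi_i)}\prod_{i<i'}\frac{\Gamma(\nu\pm\mathrm i\xi_i\pm\mathrm i\xi_{i'})}{\Gamma(\pm\mathrm i\xi_i\pm\mathrm i\xi_{i'})},$$
$$\Delta^{cH}=\prod_i\prod_{r=0}^1\Gamma(\nu_r+\mathrm i\xi_i)\Gamma(\nu_{r+2}-\mathrm i\xi_i)\prod_{i<i'}\frac{\Gamma(\nu\pm\mathrm i(\xi_i-\xi_{i'}))}{\Gamma(\pm\mathrm i(\xi_i-\xi_{i'}))}.$$
Put
$$\mathsf R^{cH}=\prod_{i,j}\Big((\xi_i-\eta_j)^2+\tfrac14(1-\nu)^2\Big),\qquad \mathsf R^W=\mathsf R^{cH}(\xi,\eta)\,\mathsf R^{cH}(\xi,-\eta).$$
In either case, let $\nu_r'=(1+\nu-2\nu_r)/(2\nu)$ and define
$$\mathsf W_{\mathbf 0}=\Delta(\xi;\nu,\nu_r)\,\Delta(-\eta/\nu;1/\nu,\nu'_r)/\mathsf R,$$
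$$\mathsf W_{\mathbf a+\mathbf e_j}\big|_{\eta_j=\eta}=2\pi\mathrm i\operatorname*{Res}_{\xi_k=\eta-\mathrm i(1-a_j\nu)/2}\ \mathsf W_{\mathbf a}\big|_{\eta_j=\eta-\mathrm i\nu/2}.$$
The proof below shows that this recursion is consistent, and that $\mathsf W_{\mathbf a}$ is the product of gamma functions obtained as the limit of $W_{\mathbf a}$. Set
$$\mathsf J(f)=\sum_{|\mathbf a|\le n}\frac1{k!\,m!}\int_{\Omega^{k+m}}f\,\mathsf W_{\mathbf a}\,d\xi\,d\eta,$$
where $f$ is evaluated on strings as before.

Obtain $\mathsf N_\lambda$ and $\varrho$ from $\mathcal N_\lambda$ and $\rho$ by three substitutions. Replace each factor $1-q^c$ by $c$, replace $\kappa$ by $1$, and delete each factor $1+q^c$. Factors of the last kind occur only in case cH, where they come from $t_0t_1$ and $t_2t_3$.

**Theorem 2.** Let $\nu>0$, $\operatorname{Re}\nu_r>0$ and $\sum_r\nu_r\notin\mathbb Q+\mathbb Q\nu$. If $m\ge1$, assume also that $n\nu<1$ and $2\operatorname{Re}\nu_r<1-(n-1)\nu$. In both cases the polynomials
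$$\mathsf P_\lambda=\lim_{\alpha\to0}\varepsilon^{-|\lambda|}SK_\lambda$$
exist, and
$$\mathsf J(\mathsf P_\lambda\mathsf P_\mu)=\delta_{\lambda\mu}\,\frac{\mathsf N_\lambda}{\varrho\,n!\,m!}\int_{\Omega^n}\Delta(\xi;\nu,\nu_r)\,d\xi\int_{\Omega^m}\Delta(-\eta/\nu;1/\nu,\nu_r')\,d\eta.$$
Moreover $\mathsf N_\lambda\ne0$ exactly for the hook partitions.

As in [vD], the norms are expressed through the constant terms of the undeformed weights.

*Proof.* The hypotheses give (2), and they give non-resonance for all but countably many $\alpha$. Theorem 1 and Section 5 give
$$\rho\,\mathcal J(SK_\lambda SK_\mu)=\delta_{\lambda\mu}\,\mathcal N_\lambda\,\mathcal J(R).\tag{12}$$
Counting factors shows that $\mathcal N_\lambda/\varepsilon^{2|\lambda|}\to\mathsf N_\lambda$, $\rho/\varepsilon^{2nm}\to\varrho$ and $R/\varepsilon^{2nm}\to\mathsf R$. The nonvanishing of $\varrho$, and the claim about $\mathsf N_\lambda$, follow as in Section 6. It remains to justify the limit under the integrals.

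*The polynomials.* Take strings with lengths $t^{l_1},t^{l_2},\dots$ and centres $\zeta e^{\mathrm i\theta_1},\zeta e^{\mathrm i\theta_2},\dots$, and let $T=T(X)$. Put
$$M=\prod_{\mu\subsetneq\lambda}\alpha^{-2}(E_\lambda-E_\mu).$$
By (6), $M\tilde K_\lambda(X)$ is a trigonometric polynomial in $\theta$, meromorphic at $\alpha=0$. The coefficients of its expansion in powers of $\alpha$ and $\theta$ are polynomials in the $l_i$. Let $e$ be the degree of $\varepsilon$ in $\alpha$.

When the $l_i$ are large positive integers, $\tilde K_\lambda(X)$ is a value of a Koornwinder polynomial. By [vD, Propositions 4.1 and 4.2, and Remark ii of §4], that polynomial divided by $\varepsilon^{|\lambda|}$ converges coefficientwise as a polynomial in the variables $(x_i+x_i^{-1}-\zeta-\zeta^{-1})/\varepsilon$. Hence our expansion has no negative powers of $\alpha$ and no terms of total degree below $e|\lambda|$. By polynomiality the same holds for all $l_i$.

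For our configurations, each factor of $M$ tends to
$$\sum_{(i,j)\in\lambda/\mu}\Big(\sum_r\nu_r+2(n-i)\nu+2(j-1-m)\Big)\neq0.$$
So $\varepsilon^{-|\lambda|}SK_\lambda$ converges locally uniformly to a polynomial. On each torus it is bounded by $C(1+|\xi|+|\eta|)^{e|\lambda|}$, uniformly for small $\alpha$. The function $R/\varepsilon^{2nm}$ also has a uniform polynomial bound.

*The weights.* We integrate each variable over a half circle: $0<\theta<\pi$ in case W, and $|\theta|<\pi/2$ in case cH. This removes the factor $2^{k+m}$ in (3). We use the standard limits
$$\frac{(q^c;q)}{(q;q)\,\alpha^{1-c}}\to\frac1{\Gamma(c)},\qquad \frac{(-q^c;q)}{(-q;q)}\to2^{1-c},$$
and their analogues in base $t$. They are locally uniform in $c$.

Hence, for a suitable scalar $Z(\alpha)$, the density $Z^{-1}(\alpha/2\pi)^{n+m}W_{\mathbf 0}$ converges to $\mathsf W_{\mathbf 0}$. The convergence is locally uniform for complex arguments away from the poles. Since $dx/x=\mathrm i\alpha\,d\xi$, Lemma 2 and Cauchy's formula give, with the same $Z$,
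$$Z^{-1}(\alpha/2\pi)^{k+m}\,W_{\mathbf a}\to\mathsf W_{\mathbf a}.\tag{13}$$

*Domination.* Let $L(\varphi)=\sum_{l\ge1}\cos(l\varphi)/l^2$. For fixed $c$, uniformly for real $\varphi$ and small $\alpha$,
$$|(q^ce^{\mathrm i\varphi};q)|\le C\,e^{-L(\varphi)/\alpha}\big(\alpha+|1-e^{\mathrm i\varphi}|\big)^{1/2-\operatorname{Re}c}.\tag{14}$$
A matching lower bound holds unless $\operatorname{Re}c\in\mathbb Z_{\le0}$.

To see this for real $c\ge1$, apply the midpoint rule to $\psi(s)=\log|1-e^{-\alpha s+\mathrm i\varphi}|$. This function satisfies $|\psi''(s)|\le s^{-2}$ and $\int_0^\infty\psi=-L(\varphi)/\alpha$, and also
$$\int_0^{c-1/2}\psi=(c-\tfrac12)\log\big(\alpha+|1-e^{\mathrm i\varphi}|\big)+O(1).$$
Other values of $c$ follow from the functional equation and the Lipschitz continuity of $L$. By our hypotheses, the lower bound applies to every non-constant denominator of $W_{\mathbf a}$.

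Insert these bounds into $W_{\mathbf a}$. The exponentials cancel in $d$, $g_a$ and $h_{a,a'}$. For the one-variable factors, use $L(\varphi)=\pi^2/6-\pi\varphi/2+\varphi^2/4$ on $[0,2\pi]$. In both cases, relative to their values at the origin, the exponentials are $e^{-2\pi|\xi_i|}$ for a particle and $e^{-2\pi(a_j+1/\nu)|\eta_j|}$ for a string.

Each quantity $\alpha+|1-e^{\mathrm i\varphi}|$ differs from its value at the origin by at most a factor $C(1+|\xi|+|\eta|)$, in either direction. At a fixed generic point, the resulting majorant is comparable to $|W_{\mathbf a}|$. So the left side of (13) is bounded by a fixed polynomial times a decaying exponential.

Dominated convergence in (12), divided by $Z\varepsilon^{2nm+|\lambda|+|\mu|}$, proves the theorem. ∎

## 8. Recurrences and higher difference equations

The other two parts of van Diejen's theory extend by interpolation alone. Explicit commuting operators for $BC(n|m)$ were first given in [FS].

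Put $\hat t_0=\sqrt{A/q}$ and $\hat t_r=t_0t_r/\hat t_0$ for $r\ge1$. Let
$$v(u)=t^{-1/2}\frac{1-tu}{1-u},\qquad w(u)=\frac{\prod_r(1-t_ru)}{\hat t_0(1-u^2)(1-qu^2)}.$$
A *selection* $J$ from $X$ consists of a segment $b,b/t,\dots,b/t^{k_b-1}$ at each end $b$, with $k_b\ge0$. At most one element is taken from each particle. Let $X\setminus J$ be what remains after splitting these elements off by (1) and discarding the selected particles. Let $X^J$ be $X\setminus J$ together with the particles $qu$ for $u\in J$. For $\iota=\pm1$ put
$$V^{\iota}_J(X)=\prod_{u\in J}\frac{w(u)\,Y_{X\setminus J}(u)}{T(X\setminus J)}\prod_{\{u,u'\}\subset J}v(uu')\,v\big((quu')^{\iota}\big),\qquad U_p(X)=(-1)^p\sum_{|J|=p}V^{-1}_J(X).$$
Here the superscript on $V$ is a label. A hat on $U$ or $V$ means that the $t_r$ and $\hat t_r$ are interchanged.

For $p\ge1$, let $S$ be the string of length $T(X)t^{1-p}$ with an end at $1/c$. Define $\mathsf E_p(X;c)$ as the coefficient of $u^p$ in
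$$(1+s^2)^{1-p}\exp\sum_k\big(p_k(S)-p_k(X)\big)\frac{s^k}k,\qquad u=-\frac s{1+s^2}.$$
On $N$ particles this series equals
$$\prod_{i=1}^N\big(1+u(x_i+x_i^{-1})\big)\Big/\prod_{l=0}^{N-p}\big(1+u(ct^l+c^{-1}t^{-l})\big),$$
so $\mathsf E_p$ extends van Diejen's symmetric function $E_p$.

Fix $\ell\ge\ell(\lambda)+p$. Let $\hat X_\lambda$ consist of the particles $\hat t_0Tt^{-i}q^{\lambda_i}$ for $i\le\ell$, and a string of length $Tt^{-\ell}$ with an end at $1/\hat t_0$. Selections from $\hat X_\lambda$ use only its particles. Finally let
$$k_\lambda=\Big(\frac t{t_0T}\Big)^{|\lambda|}t^{\sum_i(i-1)\lambda_i}\,\frac{C^0_\lambda(T)\prod_{r=1}^3C^0_\lambda(Tt_0t_r/t)}{C^-_\lambda(t)\,C^+_\lambda\big(AT^2/(qt^2)\big)}.$$

**Proposition 4.** Let the parameters be generic, let $\lambda$ be a hook partition, and let $X=(x,y)$. For every $p\ge1$,
$$\sum_{|J|\le p}U_{p-|J|}(X\setminus J)\,V^{+1}_J(X)\,SK_\lambda(X^J)=\mathsf E_p(\hat X_\lambda;\hat t_0)\,SK_\lambda(X),\tag{15}$$
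$$\mathsf E_p(X;t_0)\,\frac{SK_\lambda}{k_\lambda}=\sum_J\hat U_{p-|J|}(\hat X_\lambda\setminus J)\,\hat V^{+1}_J(\hat X_\lambda)\,\frac{SK_\mu}{k_\mu}.\tag{16}$$
The last sum runs over the $J$ with $|J|\le p$ and $\hat X_\lambda^J=\hat X_\mu$ for a hook partition $\mu$.

*Proof.* For $N$ particles these are [vD, Theorems 5.1 and 6.1], with the self-duality condition removed by [S].

Suppose that $u$ and $tu$ both occur among the variables and their inverses. A selection that contains $u$ but not $tu$ has the factor $v(1/t)=0$. So when the variables are grouped into long geometric progressions, only end segments contribute. This proves (15), with $\tilde K_\lambda$, for $n$ particles and $m$ strings of lengths $t^{l_j}$, for all large $l_j$.

Both sides are rational in the square roots of the lengths, so we may set the lengths equal to $1/q$. No pole arises, since the denominators of $U$ and $V$ that do not involve a centre become $1-t^l$ with $l\ne0$, or $1-q^{-1}t^{-l}$ with $l>0$. A selection from both ends of a $0$-string has $V^{+1}_J=0$, again because $v(1/t)=0$. The other selections multiply its centre by a power of $t$. So (15) is a difference equation in $(x,y)$.

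For (16), take $T=t^N$ with $N$ large. The same vanishing, together with $\hat w(1/\hat t_0)=0$, shows that no row below $\ell$ can be selected. Those rows combine into the string of length $Tt^{-\ell}$. The identity, summed over all partitions $\mu$, now has a fixed number of terms and is rational in $T$.

After multiplication by $k_\lambda$, its coefficients are those of $\mathsf E_p\tilde K_\lambda$ in the basis $\tilde K_\mu$. By (6) they are regular at $T=t^nq^{-m}$. The terms in which $\mu$ is not a hook partition drop out by Theorem 1(a). ∎

## References

- [At] F. Atai, *Source identities and kernel functions for the deformed Koornwinder–van Diejen models*, arXiv:1906.07807.
- [AHL] F. Atai, M. Hallnäs, E. Langmann, *Super-Macdonald polynomials: orthogonality and Hilbert space interpretation*, Comm. Math. Phys. 388 (2021); arXiv:2103.07400.
- [DF] V. S. Dotsenko, V. A. Fateev, *Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge C ≤ 1*, Nuclear Phys. B 251 (1985).
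- [FHV] M. Feigin, M. Hallnäs, A. P. Veselov, *Baker–Akhiezer functions and generalised Macdonald–Mehta integrals*, arXiv:1210.5270.
- [FS] M. Feigin, A. Silantyev, *Generalized Macdonald–Ruijsenaars systems*, Adv. Math. 250 (2014); arXiv:1102.3903.
- [G] R. A. Gustafson, *A generalization of Selberg's beta integral*, Bull. Amer. Math. Soc. 22 (1990).
- [Gr] W. Groenevelt, *Multivariable Wilson polynomials and degenerate Hecke algebras*, Selecta Math. 15 (2009).
- [HO] G. J. Heckman, E. M. Opdam, *Yang's system of particles and Hecke algebras*, Ann. of Math. 145 (1997).
- [K] T. H. Koornwinder, *Askey–Wilson polynomials for root systems of type BC*, Contemp. Math. 138 (1992).
- [R] E. M. Rains, *BCₙ-symmetric polynomials*, Transform. Groups 10 (2005); arXiv:math/0112035.
- [S] S. Sahi, *Nonsymmetric Koornwinder polynomials and duality*, Ann. of Math. 150 (1999).
- [St] J. V. Stokman, *On BC type basic hypergeometric orthogonal polynomials*, Trans. Amer. Math. Soc. 352 (2000).
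- [SV1] A. N. Sergeev, A. P. Veselov, *Deformed Macdonald–Ruijsenaars operators and super Macdonald polynomials*, Comm. Math. Phys. 288 (2009).
- [SV2] A. N. Sergeev, A. P. Veselov, *BC∞ Calogero–Moser operator and super Jacobi polynomials*, Adv. Math. 222 (2009); arXiv:0807.3858.
- [vD] J. F. van Diejen, *Properties of some families of hypergeometric orthogonal polynomials in several variables*, arXiv:q-alg/9604004; Trans. Amer. Math. Soc. 351 (1999). Numbering refers to the arXiv version.
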